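\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{High-temperature expansion of the fermion self-energy down to the collision rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The self-energy of the zero-range Fermi gas has been expanded to second order in the fugacity $z$. That expansion is singular on the free dispersion, which is where the spectral weight lies. We treat this region for the full many-body problem, without truncation.
First, at any temperature and scattering length $a$, we bound the decay rate of the Green's function in terms of the density and Tan's contact. At unitarity and high temperature this bound exceeds the true root-mean-square rate by a factor $\sqrt{3/2}$ only.
Second, for $a^{-1}\le0$, we prove that the self-energy is given by its two-body term at complex detunings $zT\ll|\zeta|\ll T$. All contributions of three or more bodies thus add up to $o(z)$ down to the scale of the collision rate.
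It follows that the spectral line has a width of order exactly $zT$, and Lorentzian wings with an explicit coefficient. These statements hold in mean square, or in measure, with respect to the momentum. The shape of the center of the line is left undetermined.
\end{abstract}
\maketitle

\section{Introduction}

Ultracold fermions realize an interacting system described by a single length, so that theory and experiment can be compared with no free parameter. This now includes the spectral function, which has been measured in a uniform unitary gas \cite{Li}. At high temperature the fugacity $z$ is a natural small parameter. Building on the diagrammatic method of Ref.~\cite{Leyronas}, Sun and Leyronas \cite{SL} obtained the self-energy to order $z^2$, where the three-body problem enters, and evaluated it at unitarity. They found a nonanalytic structure on the free dispersion and, at $z=0.5$, negative spectral weight. They left the effect of higher orders open.

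The same order was later reached for Bose and Fermi polarons \cite{SZC,MLH}, and the method has been applied to the three-body contact \cite{LW}. The on-shell value of the first-order term is known in closed form at unitarity \cite{DS,Enss}. Self-consistent $T$-matrix theories can now be solved at real frequencies \cite{Enss,JFL}. None of these calculations of the spectral function comes with an error estimate. On the rigorous side, Ruelle constructed time-dependent Green's functions for dilute gases with regular potentials \cite{Ruelle}, and Goto recently proved the stability of the zero-range gas \cite{Goto}.

The difficulty near the free dispersion is one of time scales. The coefficient of $z^n$ in the Green's function grows with time, so an estimate at fixed time says nothing about a peak that forms over times of order $1/z$. Such kinetic times have been reached rigorously for classical gases \cite{BLLS}, for a particle in a weak random potential \cite{EY}, and for weakly nonlinear waves \cite{LS}. Here we control the resonant Fermi gas at all times $t\ll1/z$, and bound its decay rate at all times. The main results are Eqs.~(\ref{bound}), (\ref{main}) and (\ref{sigma}). We do not compute a new virial coefficient. We estimate instead the sum of all the terms beyond the first, including the three-body terms of Ref.~\cite{SL}.

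Two ideas are borrowed. Stationarity of the equilibrium state supplies bounds at long times, as in Ref.~\cite{BLLS}. Separating atoms are described by freely moving wave packets, as in Haag--Ruelle theory \cite{HR}. We combine them with a Cauchy--Schwarz inequality in which translation invariance fixes the place of the collision.

Section~\ref{general} introduces the model and the static properties that we need. Section~\ref{any} derives the bound valid at any temperature. Section~\ref{near} contains the main result and its derivation, and Sec.~\ref{spectral} its consequences for the self-energy and the spectral function. We conclude in Sec.~\ref{conclusion}. Technical estimates are proved in three appendices.

We use units in which $\hbar=m=k_BT=1$.

\section{General formalism}\label{general}

We define the zero-range gas by the usual lattice model \cite{WC}. On a periodic cubic lattice of spacing $b$,
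\begin{equation}
H=\sum_{{\bf k}\sigma}\eps_kc^\dagger_{k\sigma}c_{k\sigma}+g_0\int d^3x\,\psi_\up^\dagger\psi_\dn^\dagger\psi_\dn\psi_\up,\qquad
\frac1{g_0}=\frac1{4\pi a}-\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\frac1{2\eps_k},
\end{equation}
with $\eps_k=b^{-2}\sum_i(1-\cos bk_i)$. Here $\int d^3x$ stands for $b^3\sum_x$. We write $\int_k$ for the momentum sum divided by the volume, and $\|F\|^2=\int_k|F(k)|^2$.

The volume is sent to infinity first, upper limits being understood in all bounds. The limits $b\to0$ and $z\to0$ may then be taken in either order or together. The sign $\lesssim$ denotes an inequality whose constant is independent of the volume, of $b$ and $z$ (both small), and of the times.

Let $\Omega=(z^Ne^{-H}/Z)^{1/2}$ be the square root of the density matrix. We regard operators as vectors, with $(X,Y)=\Tr X^\dagger Y$ and the associated norm. Let $A(k,\Delta)$ be the spectral function of a spin-$\up$ atom, as a function of the detuning $\Delta=\omega+\mu-\eps_k$. We study
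\begin{equation}
g(k,t)=z^{-1/2}e^{i\eps_kt}\Tr[\Omega\,c_k(t)\,\Omega\,c_k^\dagger],\qquad R(k,t)=i\partial_tg(k,t).
\end{equation}
The Lehmann representation gives
\begin{equation}
g(k,t)=\int e^{-i\Delta t}\,d\nu_k(\Delta),\qquad A\,d\Delta=\varpi(\Delta)\,d\nu_k,\qquad
\varpi(\Delta)=e^{(\eps_k+\Delta)/2}+ze^{-(\eps_k+\Delta)/2}. \label{lehmann}
\end{equation}
So $g$ carries the same information as $A$. In an ideal gas it is constant in time.

A \emph{packet} is a wave function $f$ whose Fourier transform is smooth and compactly supported, with bounds independent of $b$. Constants may depend on the packets. Let $h$ be the one-body kinetic energy, and put $f_s=e^{-ihs}f$ and $\check f=e^{h/2}f$. By stationary phase,
\begin{equation}
\sup_x|f_s(x)|\lesssim(1+|s|)^{-3/2}. \label{disp}
\end{equation}
The operator $c^\dagger_\sigma(f)=\int f\psi^\dagger_\sigma$ has operator norm $\|f\|$. The operator $c_\sigma^\dagger(f;s)=e^{iHs}c_\sigma^\dagger(f_s)e^{-iHs}$ changes only through collisions:
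\begin{equation}
\frac{d}{ds}c_\up^\dagger(f;s)=i\int d^3x\,f_s(x)\,(\phi^\dagger\psi_\dn)(x,s),\qquad \phi=g_0\psi_\dn\psi_\up. \label{eom}
\end{equation}
The density per spin state is $n=\langle\psi_\dn^\dagger\psi_\dn\rangle$, and Tan's contact is $C=\langle\phi^\dagger\phi\rangle$.

The only input from the virial expansion concerns imaginary times. It is proved in Appendix~\ref{static} for $a^{-1}\le1$.

\medskip\noindent
(S) \emph{Take at most eight operators $c(f)$ or $c^\dagger(f)$, each $f$ being normalized and supported in a unit cube. Place them at imaginary times in $[0,1]$. Their truncated correlation function is analytic in a disc $|z|<r$, where it decays exponentially with the diameter of the set of cubes. The pressure and $\langle N_Q^2\rangle$, where $N_Q$ counts the atoms in a unit cube, are analytic and bounded in the same disc. All constants are independent of $b$ and of the volume.}
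\medskip

By the Schwarz lemma, a truncated function that vanishes like $z^p$ obeys the same bound with an extra factor $z^p$. In particular, uniformly in $k$,
\begin{equation}
n_k=ze^{-\eps_k}+O(z^2),\qquad g(k,0)=e^{-\eps_k/2}+O(z),\qquad
n=z\!\int_k\! e^{-\eps_k}+O(z^2),\qquad\langle N_Q^2\rangle\lesssim z. \label{low}
\end{equation}
Appendix~\ref{twobody} adds that $C\lesssim z^2$.

\section{Bound on the decay rate at any temperature}\label{any}

We have $[H,\psi_\up^\dagger]=h\psi_\up^\dagger+\phi^\dagger\psi_\dn$. By translation invariance the interaction term can be placed at the origin. For any square-integrable $f$ this gives
\begin{equation}
\int_k\hat f(k)^*R(k,t)=z^{-1/2}\Tr\big[\Omega\,c_\up(f;t)\,\Omega\,\phi^\dagger(0)\psi_\dn(0)\big]
=z^{-1/2}\big(\Omega\psi_\dn^\dagger(0),\;c_\up(f;t)\,\Omega\phi^\dagger(0)\big). \label{anchor}
\end{equation}
The two vectors $\Omega\psi_\dn^\dagger$ and $\Omega\phi^\dagger$ have norms $\sqrt n$ and $\sqrt C$. The whole time dependence sits in an operator of norm $\|f\|$. Taking the supremum over $f$, we obtain
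\begin{equation}
\boxed{\ \|\partial_tg(\cdot,t)\|\le\sqrt{nC/z}\quad\text{for all }t.\ } \label{bound}
\end{equation}
This inequality holds for every $z$, $a$ and $b$, and does not use (S).

Since $1-(\sin y)/y\ge1/2$ for $|y|\ge2$, we have
$\nu_k(|\Delta|>w)\le w\int_0^{2/w}{\rm Re}\,[g(k,0)-g(k,t)]\,dt$. Therefore
\begin{equation}
\big\|\nu_k(|\Delta|>w)\big\|\le\frac2w\sqrt{nC/z}. \label{tail}
\end{equation}
Equation~(\ref{tail}) constrains the spectral function by measurable static quantities, including at the value $z=0.3$ used in Ref.~\cite{SL}. For small $z$ the right-hand side of Eq.~(\ref{bound}) is $O(z)$.

\section{The Green's function up to the collision time}\label{near}

From now on $a^{-1}\le0$ is fixed. This is the range for which Ref.~\cite{SL} gives the three-body terms. Let $t_2(s)=4\pi/(a^{-1}-\sqrt{-s})$, and define
\begin{equation}
\sigma(k)=\int\frac{d^3p}{(2\pi)^3}\,e^{-p^2/2}\,t_2\!\left(\tfrac14|{\bf k}-{\bf p}|^2+i0^+\right),\qquad\gamma(k)=-{\rm Im}\,\sigma(k)>0 .
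\end{equation}
This is the on-shell value of the function $F_1$ of Ref.~\cite{SL}. Our main result is the following. \emph{Along any sequence with $b\to0$, $t\to\infty$ and $zt\to0$,}
\begin{equation}
\boxed{\ \frac1{zt}\int_0^tds\,\big\|R(k,s)-z\,e^{-k^2/4}\sigma(k)\big\|\longrightarrow0 .\ } \label{main}
\end{equation}
In particular $g(k,t)=g(k,0)-izt\,e^{-k^2/4}\sigma(k)+o(zt)$ in mean square, however slowly $zt$ tends to zero.

To derive it we move the two vectors of Eq.~(\ref{anchor}) forward in time. The first becomes one free atom and the second becomes two. The matrix element is then an equal-time average.

\subsection{One atom}

Let $f$ be a packet. We expand the square below, and use Eq.~(\ref{low}) for the two diagonal terms. The cross term is $-2z\,{\rm Re}\int_k|\hat f|^2e^{\eps_k/2}g(k,s'-s)$, which is controlled by Eqs.~(\ref{low}) and (\ref{bound}). Hence
\begin{equation}
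\big\|\Omega\,c^\dagger(\check f;s)-\sqrt z\,c^\dagger(f;s')\,\Omega\big\|^2\lesssim z^2(1+|s-s'|). \label{one}
\end{equation}
The same computation gives, for a packet $d$,
\begin{equation}
z^{-1}\big\|\Omega\psi^\dagger_\dn(0)-\sqrt z\,c_\dn^\dagger(d;s)\,\Omega\big\|^2\le\big\|\hat d-e^{-\eps_k/2}\big\|^2+O\big(z(1+|s|)\big). \label{onepsi}
\end{equation}

\subsection{Two atoms moving apart}

Let $u$ and $w$ be normalized packets. We compare three vectors, in which zero, one or two creation operators stand to the left of $\Omega$:
\begin{align}
\xi(s)&=\Omega\,c_\up^\dagger(\check u;s)\,c_\dn^\dagger(\check w;s),\nonumber\\
\eta(s,v)&=\sqrt z\,c_\up^\dagger(u;s+v)\,\Omega\,c_\dn^\dagger(\check w;s),\\
\Xi(s)&=z\,c_\up^\dagger(u;s)\,c_\dn^\dagger(w;s)\,\Omega .\nonumber
\end{align}
Take $1\le t\le1/z$, $s\in[t,2t]$ and $v\in[0,3t]$. Equation~(\ref{one}) gives
\begin{equation}
\|\eta(s,v)-\Xi(s+v)\|\lesssim z\sqrt{zt}. \label{etaXi}
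\end{equation}
It remains to compare $\xi$ with $\eta$. By stationarity their overlap is
\begin{equation}
\big(\xi(s),\eta(s,v)\big)=\sqrt z\,\Tr\big[\Omega W_s\Omega\,e^{iHv}c_\up^\dagger(u_{s+v})e^{-iHv}\big],\qquad
W_s=c_\dn^\dagger(\check w_s)c_\dn(\check w_s)c_\up(\check u_s). \label{overlap}
\end{equation}

Both $\|\xi(s)\|^2$ and the overlap at $v=0$ are imaginary-time four-point functions. Their disconnected parts equal $z^2[1+O(z)]$ by Eq.~(\ref{low}). By (S), their connected parts are $\lesssim z^2\sup|\check w_s|^2\lesssim z^2t^{-3}$. Moreover $\|\eta\|^2\le z\|\Omega c_\dn^\dagger(\check w)\|^2=z^2[1+O(z)]$. Let $\mathcal O(v)$ be the average of Eq.~(\ref{overlap}) over $s\in[t,2t]$. Then
\begin{equation}
\frac1t\int_t^{2t}ds\,\|\xi(s)-\eta(s,v)\|^2\lesssim z^2(z+t^{-3})+|\mathcal O(v)-\mathcal O(0)| . \label{dist}
\end{equation}

We differentiate $\mathcal O$ with Eq.~(\ref{eom}), and again translate the collision to the origin. With $\tau_x$ denoting translation by $x$,
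\begin{equation}
\mathcal O'(v)=i\sqrt z\,\Tr\big[\Omega\,\mathcal W\,\Omega\,(\phi^\dagger\psi_\dn)(0,v)\big],\qquad
\mathcal W=\frac1t\int_t^{2t}ds\int d^3x\;u_{s+v}(x)\,\tau_{-x}W_s . \label{calW}
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}
|\mathcal O'(v)|^2\le zC\,\|\psi_\dn(0,v)\,\Omega\mathcal W\|^2\le zC\,\Tr\big[\Omega M\Omega\,(\psi^\dagger_\dn\psi_\dn)(0,v)\big],\qquad M=\mathcal W\mathcal W^\dagger+\mathcal W^\dagger\mathcal W .
\end{equation}

The operator $M$ transfers only bounded momenta. We may therefore replace $\psi^\dagger_\dn\psi_\dn(0)$ by $\int\chi\,\psi_\dn^\dagger\psi_\dn$, where $\chi$ is a fixed real packet with $\hat\chi=1$ on a large ball. By Eq.~(\ref{low}), this smeared density has mean $O(z)$ and root mean square $O(\sqrt z)$. We split $M$ into its mean and its fluctuation and apply Cauchy--Schwarz once more:
\begin{equation}
|\mathcal O'(v)|^2\lesssim z^4\Big[\langle M\rangle+\sqrt{{\rm Var}\,M/z}\,\Big]. \label{Oprime}
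\end{equation}
The right-hand side is now an equal-time quantity. Appendix~\ref{appM} shows that
\begin{equation}
\langle M\rangle+\sqrt{{\rm Var}\,M/z}\lesssim\frac zt+t^{-5/2}. \label{Mbound}
\end{equation}
The average over $s$ is essential here. Pairs emitted at different times are nearly orthogonal, which produces the factor $1/t$.

Equations~(\ref{Oprime}) and (\ref{Mbound}) give $|\mathcal O(v)-\mathcal O(0)|\lesssim z^2[\sqrt{zt}+t^{-1/4}]$. With Eqs.~(\ref{etaXi}) and (\ref{dist}), the average of $\|\xi(s)-\Xi(s+v)\|$ over $s$ is $\lesssim z[(zt)^{1/4}+t^{-1/8}]$, for each $v\in[0,3t]$.

Denote by ${\rm av}_t$ the average over $[t,2t]$. We use the last estimate once with $v=0$, and once averaged over $v$. This gives
\begin{equation}
{\rm av}_{t}^{(s)}\,{\rm av}_{2t}^{(s')}\,\|\Xi(s)-\Xi(s')\|\lesssim z\big[(zt)^{1/4}+t^{-1/8}\big].
\end{equation}
These errors form two geometric series when $t$ runs over the powers of $2$. So if $1\le t_0<t_1\le1/z$ are powers of $2$,
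\begin{equation}
{\rm av}_{t_0}^{(s)}\,{\rm av}_{t_1}^{(s')}\,\|\Xi(s)-\Xi(s')\|\lesssim z\big[(zt_1)^{1/4}+t_0^{-1/8}\big]. \label{persist}
\end{equation}

\subsection{The pair created by $\phi^\dagger$}

In vacuum, the state $e^{-H/2}\phi^\dagger(0)|0\rangle$ breaks up into two free atoms. In the zero-range limit their wave function is
\begin{equation}
\Phi({\bf k},{\bf p})=e^{-(k^2+p^2)/4}\;t_2\!\left(\tfrac14|{\bf k}-{\bf p}|^2+i0^+\right), \label{Phi}
\end{equation}
which is square integrable. Fix $\epsilon>0$. Choose a finite sum $F=\sum_i\alpha_i\,u_i\otimes w_i$ of products of normalized packets with $\|F-\Phi\|\le\epsilon$. Let $\Xi_F(s)$ be the corresponding sum of the vectors $\Xi(s)$. It also obeys Eq.~(\ref{persist}), with a constant that depends on $F$. Appendix~\ref{twobody} shows that
\begin{equation}
\limsup_{s\to\infty}\ \limsup_{b,z\to0}\ z^{-1}\|\Omega\phi^\dagger(0)-\Xi_F(s)\|\le\epsilon . \label{short}
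\end{equation}
The quantity under the limits is bounded, so it can be averaged over $s\in[t_0,2t_0]$.

Take $t_0$ large and combine Eqs.~(\ref{persist}) and (\ref{short}). There is then a $\theta>0$ such that, for $b$ and $z$ small enough,
\begin{equation}
{\rm av}_{t_1}\,\|\Omega\phi^\dagger(0)-\Xi_F(s)\|\le3\epsilon z \label{pair}
\end{equation}
for every power of $2$ with $t_0\le t_1\le\theta/z$.

\subsection{End of the derivation}

Choose the packet $d$ with $\|\hat d-e^{-k^2/4}\|\le\epsilon$, and decrease $\theta$ if necessary. Insert Eqs.~(\ref{onepsi}) and (\ref{pair}) in Eq.~(\ref{anchor}), taken at time $s$. The error is at most $\|f\|$ times a quantity that is independent of $f$ and whose average over $[t_1,2t_1]$ is $O(\epsilon z)$. What remains is the equal-time average
\begin{equation}
z\sum_i\alpha_i\big\langle c_\dn(d_s)\,c_\up(f_s)\,c_\up^\dagger(u_{i,s})\,c^\dagger_\dn(w_{i,s})\big\rangle
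=z\sum_i\alpha_i\,(f,u_i)(d,w_i)+O(z^{3/2})\|f\| .
\end{equation}
To see the equality, normal order the product. Every term other than the full contraction begins with $c^\dagger(u_{i,s})$ or $c^\dagger(w_{i,s})$, which gives a factor $O(\sqrt z)$.

In mean square, the function $\int_p\hat d(p)^*F(k,p)$ is within $O(\epsilon)$ of $\int_pe^{-p^2/4}\Phi(k,p)=e^{-k^2/4}\sigma(k)$. Taking the supremum over $f$, we find
\[
{\rm av}_{t_1}\big\|R(k,s)-ze^{-k^2/4}\sigma(k)\big\|=O(\epsilon z).
\]
We add up these intervals, and use Eq.~(\ref{bound}) on $[0,t_0]$. Since $\epsilon$ is arbitrary, Eq.~(\ref{main}) follows.

\section{Self-energy and spectral function}\label{spectral}

\subsection{Self-energy}

We now restrict $k$ to a fixed ball, and $\|\cdot\|$ refers to that ball. Let $\zeta$ be a complex detuning with $|\zeta|\le1$, in a fixed sector ${\rm Im}\,\zeta\ge c|\zeta|$ with $c>0$. The retarded Green's function, the self-energy and the reducible self-energy are
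\begin{equation}
G=\int\frac{A\,d\Delta}{\zeta-\Delta},\qquad\Sigma=\zeta-\frac1G,\qquad
\Sigma_{\rm red}=\zeta^2G-\zeta=\zeta\int\frac{\Delta\,A\,d\Delta}{\zeta-\Delta}.
\end{equation}

The weight of $A$ at $|\Delta|>1$ has norm $O(z)$. Indeed, let $0\le\chi\le1$ be smooth, supported in $[-1,1]$, with $\chi(0)=1$. By Eq.~(\ref{lehmann}), $\int\chi A\,d\Delta$ is an integral of $g(k,t)$ against a rapidly decreasing function of $t$. By Eqs.~(\ref{low}) and (\ref{bound}), it equals $\varpi(0)g(k,0)+O(z)=1+O(z)$.

Next we replace $A\,d\Delta=\varpi(\Delta)d\nu_k$ by $\varpi(0)d\nu_k$ in $\Sigma_{\rm red}$. The region $|\Delta|>1$ costs $O(z|\zeta|)$. For $|\Delta|\le1$ the integrand changes by $O[|\zeta|\Delta^2/(|\zeta|+|\Delta|)]$, which we integrate using Eq.~(\ref{tail}). Since $R=\int\Delta e^{-i\Delta t}d\nu_k$, we obtain in mean square
\begin{equation}
\Sigma_{\rm red}=-i\zeta\,\varpi(0)\int_0^\infty e^{i\zeta t}R(k,t)\,dt+O\Big(z|\zeta|\ln\frac2{|\zeta|}\Big). \label{laplace}
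\end{equation}

Equation~(\ref{bound}) now gives $\|\Sigma_{\rm red}\|\lesssim z$ throughout the sector. If $z\ll|\zeta|\ll1$, the integral in Eq.~(\ref{laplace}) is dominated by times of order $1/|\zeta|$, to which Eq.~(\ref{main}) applies. Hence \emph{along any sequence with $b\to0$, $\zeta\to0$ and $z/\zeta\to0$,}
\begin{equation}
\boxed{\ \frac{\Sigma_{\rm red}}z\to\sigma(k)\ \text{ in mean square},\qquad\frac{\Sigma}z\to\sigma(k)\ \text{ in measure}.\ } \label{sigma}
\end{equation}
The second statement follows from the first, because $\Sigma=\Sigma_{\rm red}/(1+\Sigma_{\rm red}/\zeta)$.

For $\Sigma_{\rm red}$ the condition $z/\zeta\to0$ cannot be dropped. The bound $|G|\le1/{\rm Im}\,\zeta$ gives $|\Sigma_{\rm red}|\lesssim|\zeta|$, which is smaller than $z|\sigma|$ when $|\zeta|$ is a small multiple of $z$.

\subsection{Wings and width of the line}

With $\zeta=\Delta_0+iw$, the imaginary part of Eq.~(\ref{sigma}) reads
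\begin{equation}
\int\frac{w/\pi}{(\Delta-\Delta_0)^2+w^2}\;\Delta^2A(k,\Delta)\,d\Delta=\frac{z\gamma(k)}\pi\,[1+o(1)] .
\end{equation}
At any fixed relative resolution $w/|\Delta_0|$, the spectral function is therefore
\begin{equation}
A(k,\Delta)\simeq\frac{z\gamma(k)}{\pi\Delta^2}\qquad\text{for }z\ll|\Delta|\ll1 .
\end{equation}
These are the wings of a Lorentzian of half width $z\gamma(k)$, as predicted by the impact theory of line broadening \cite{Baranger}.

The weight lying farther than $w$ from the free dispersion is measured by
\begin{equation}
P(k,w)=\int\frac{\Delta^2}{\Delta^2+w^2}\,A(k,\Delta)\,d\Delta=-\frac{{\rm Im}\,\Sigma_{\rm red}(iw)}w .
\end{equation}
Our results give
\begin{equation}
\|P(\cdot,\lambda z)\|\lesssim\frac1\lambda\quad(\lambda z\le1),\qquad
\lim_{\lambda\to\infty}\limsup_{b,z\to0}\big\|\lambda P(\cdot,\lambda z)-\gamma\big\|=0 . \label{width}
\end{equation}
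By the first relation, the line cannot be broader than order $z$, nor split into peaks that are farther apart. By the second, it cannot be narrower, since $P(k,\lambda z)$ would then vanish as $z\to0$ for each $\lambda$.

\subsection{Unitary limit}

For $a^{-1}=0$, the function $\sigma$ is purely imaginary \cite{DS}, and
\begin{equation}
\gamma(k)=2\sqrt{\frac2\pi}\;\frac{{\rm erf}(k/\sqrt2)}k .
\end{equation}
The thermal average of $\gamma^2$ is
\[
\sqrt{\frac2\pi}\int_0^\infty k^2e^{-k^2/2}\gamma^2\,dk=\frac8\pi\int_0^1y^2\,dy=\frac8{3\pi}.
\]
In the range of Eq.~(\ref{main}), the left-hand side of Eq.~(\ref{bound}) is thus $z(2\pi)^{-3/4}\sqrt{8/(3\pi)}$ on time average. With $C\simeq4z^2/\pi$ \cite{SL}, the right-hand side is $z(2\pi)^{-3/4}\sqrt{4/\pi}$. Their ratio is $\sqrt{2/3}$, so the general inequality is close to saturation at high temperature.

\section{Conclusion}\label{conclusion}

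We have controlled the self-energy of the zero-range Fermi gas near the free dispersion, where its fugacity expansion is singular. The two-body term is asymptotically exact at all small detunings that are large compared with the collision rate. The line has a width of order $zT$ and Lorentzian wings. Its decay rate obeys a bound in terms of the density and the contact at every temperature.

Several questions remain open. We have not proved that the center of the line is Lorentzian, which would require following the atoms through further collisions. Our statements are averaged over momentum, so they do not decide the structure found in Ref.~\cite{SL} at a single small $k$. At $z=0.3$, only Eqs.~(\ref{bound}) and (\ref{tail}) are quantitative. Finally, an extension of Eq.~(\ref{main}) to $a>0$ must deal with the dimers.

\appendix

\section{Static correlations}\label{static}

\subsection{Stability and trace bound}

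We first show that, for a constant $\kappa$,
\begin{equation}
H\ge\sum_{{\bf k}\sigma}\big(|k|^{1/2}-\kappa^2\big)c^\dagger_{k\sigma}c_{k\sigma}. \label{stab}
\end{equation}
Without the term $|k|^{1/2}$ this is Goto's result \cite{Goto}. His proof and the one below both start from Lieb's spin reflection argument \cite{Lieb}.

Put $e_k=\eps_k-|k|^{1/2}+\kappa^2$. In the Brillouin zone $2k^2/\pi^2\le\eps_k\le k^2/2$, so $e_k>\eps_k/2$ for large $\kappa$. The function $1/(2\eps_k)-1/(2e_k)$ exceeds $1/(3k^2)$ for $|k|<\kappa$. It is negative only for $|k|>\kappa^4$, where it is $O(|k|^{-7/2})$. For $b<\pi/\kappa$ its integral is therefore at least $\kappa/(6\pi^2)-O(\kappa^{-2})$, which exceeds $1/(4\pi a)$ for a fixed large $\kappa$. Hence $g_0<0$ and $|g_0|\int_k1/(2e_k)<1$. Since $4/(e_p+e_{P-p})\le1/e_p+1/e_{P-p}$, the two-body Hamiltonian with dispersion $e_k$ is nonnegative at every total momentum $P$.

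To pass to many bodies, write a state as a matrix $\Psi$ whose rows and columns are the $\up$ and $\dn$ configurations. Let $T$ be the second quantization of $e$ for one spin state, let $n_x=c_x^\dagger c_x$ be the site occupation, and put $U=|g_0|/b^3$. The energy is
\[
\Tr\Psi^\dagger T\Psi+\Tr\Psi T\Psi^\dagger-U\sum_x\Tr\Psi^\dagger n_x\Psi n_x .
\]
By the singular value decomposition and Cauchy--Schwarz, it is at least the mean of the energies of $S=(\Psi\Psi^\dagger)^{1/2}$ and $S=(\Psi^\dagger\Psi)^{1/2}$.

For such an $S\ge0$, define $\Gamma$ by $(f,\Gamma f)=\Tr S^2c^\dagger(f)c(f)$. Consider the analytic family $S^yc^\dagger(\Gamma^{-y/2}f)$, with powers taken on the supports. Its operator norm is at most $\|f\|$ for ${\rm Re}\,y=0$. Its Hilbert--Schmidt norm is at most $\|f\|$ for ${\rm Re}\,y=1$. By interpolation \cite{Simon}, its Schatten $4$-norm is at most $\|f\|$ for $y=1/2$. Taking $f=\Gamma^{1/4}\delta_x$ gives
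\[
\Tr Sn_xSn_x\le\big[\Gamma^{1/2}(x,x)\big]^2 .
\]
So the energy of $S$ is at least the two-body energy of the wave function $\Gamma^{1/2}(x,x')$, which is nonnegative. This proves Eq.~(\ref{stab}).

Let $H_Y$ be the restriction of $H$ to the states with all atoms in a region $Y$. It obeys the restriction of Eq.~(\ref{stab}). Jensen's inequality for the one-body trace then gives, in the $N$-body sector and for $1/9\le\tau\le1$,
\begin{equation}
\Tr_Ne^{-\tau H_Y}\le({\rm const}\times{\rm vol}\,Y)^N/N! . \label{trace}
\end{equation}

\subsection{Cluster expansion}

We adapt the decoupling expansion of Ref.~\cite{GJ} and the exponential weights of Ref.~\cite{Davies}. Cut the lattice into a grid of boxes with sides between $L$ and $2L$. Here $L=54J$, and $J$ is a large constant. Let $B_1,\dots,B_m$ be the operators in (S). We may assume that each acts in a single box, which we call marked. For a set $Y$ of boxes, put
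\[
Z(Y)=\Tr z^Ne^{-H_Y},\qquad\mathcal N(Y)=\Tr z^Ne^{-\tau_0H_Y}B_1e^{-\tau_1H_Y}\cdots B_me^{-\tau_mH_Y},\qquad\sum_i\tau_i=1 .
\]
We set $\mathcal N(Y)=0$ unless $Y$ contains the marked boxes. Define $\hat Z(X)=\sum_{Y\subset X}(-1)^{|X|-|Y|}Z(Y)$, and $\hat{\mathcal N}(X)$ likewise. We claim that for $|z|$ smaller than a constant $r$,
\begin{equation}
|\hat Z(X)|\le(4e^{1-2J})^{|X|},\qquad|\hat{\mathcal N}(X)|\lesssim|X|^m(4e^{1-2J})^{|X|}. \label{polymer}
\end{equation}

Attach a two-level system $s_j\in\{0,1\}$ to each box of $X$. Let $\tilde H$ be $H_X$ with the hopping between boxes $i\ne j$ multiplied by $s_is_j$. Let $\Pi$ project on the states in which $s_j=1$ for every occupied or marked box. With $|\pm\rangle=\bigotimes_j(|1\rangle\pm|0\rangle)/\sqrt2$, we have
\begin{equation}
\hat{\mathcal N}(X)=2^{|X|}\Tr\,\langle-|\,\Pi z^Ne^{-\tau_0\tilde H}B_1\cdots B_me^{-\tau_m\tilde H}\,|+\rangle . \label{flags}
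\end{equation}

Let $d_j$ be the distance, in the maximum norm, from box $j$ to the nearest atom or marked box. Let $f_j$ equal $0$ for $d_j\le L/2$ and $J$ for $d_j\ge L$, and be linear in between. Put $\mathsf W=\sum_jf_j\mathsf X_j$, where $\mathsf X_j$ flips $s_j$. This operator commutes with $\Pi$, with the $B_i$, and with the interaction. During a hop between boxes $i$ and $j$ we have $f_i=f_j=0$, so the factor $s_is_j$ is unaffected by conjugation with $e^{\mathsf W}$.

One hop changes at most $27$ of the $f_j$, each by at most $2Jb/L$. It thus changes $\mathsf W$ by at most $b$ in norm. There are at most $6N$ hops from each configuration, each of amplitude $1/(2b^2)$. Hence the Hermitian part of $\tilde H'=e^{-\mathsf W}\tilde He^{\mathsf W}$ is at least $\tilde H-3N(\cosh b-1)/b^2\ge\tilde H-3N$.

For any unitarily invariant norm, $\|e^{X}\|\le\|e^{(X+X^\dagger)/2}\|$ (Theorem IX.3.1 of Ref.~\cite{Bhatia}). So $\|e^{-\tau\tilde H'}\|\le e^{3N\tau}\|e^{-\tau\tilde H}\|$ in both trace and operator norm. Replacing $\tilde H$ by $\tilde H'$ in Eq.~(\ref{flags}) produces the factor
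\[
e^{-2\sum_jf_j}\le e^{-2J[|X|-27(N+m)]}.
\]
For each of the $2^{|X|}$ values of the $s_j$, the operator $\tilde H$ is a sum of operators $H_Y$ on disjoint regions. We use Eq.~(\ref{trace}) for the longest time interval, and Eq.~(\ref{stab}) for the others. The sum over $N$ gives $\exp({\rm const}\,|z||X|)$, times at most $m$ powers of $|X|$. This proves Eq.~(\ref{polymer}). An insertion of $N_Q^2$ only adds a factor $N^2$ to the sum.

The quantities $\hat Z$ and $\hat{\mathcal N}$ factorize, up to the fermionic sign, over the connected components of $X$. So $Z(Y)$ is the partition function of connected sets that do not touch each other. At most $36^\ell$ connected sets of $\ell$ boxes contain a given box. For large $J$ the sum of $|\hat Z(X)|e^{2|X|}$ over the connected sets containing or touching a given box is therefore at most $1$.

Under this condition the Koteck\'y--Preiss theorem \cite{KP} states that $Z(Y)\ne0$, and that $\ln Z(Y)$ is a sum over clusters of such sets in $Y$, with terms independent of $Y$. The clusters of total size at least $\ell$ that touch a given box contribute at most $e^{-\ell}$ in absolute value. This proves the claim on the pressure.

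Let $\Lambda$ be the set of all boxes, and $\bar X$ the union of $X$ and its neighbors. A correlation function equals
\[
\sum_X\hat{\mathcal N}(X)\,Z(\Lambda\setminus\bar X)/Z(\Lambda),
\]
where each component of $X$ contains a marked box. The ratio of partition functions is at most $e^{|X|}$, so the sum is analytic and bounded.

Suppose that the marked boxes form two groups at distance $\ell$. The terms with $|X|>\ell/(10L)$ are exponentially small in $\ell$. In the other terms $\hat{\mathcal N}$ factorizes exactly, and the ratio factorizes up to the clusters that touch both parts. All moments thus factorize up to an exponentially small error. Some splitting into two groups has $\ell$ comparable to the diameter, and truncated functions vanish under exact factorization. This proves (S).

\section{Estimate of $M$}\label{appM}

\subsection{A variance bound}

Let $T$ be a normal-ordered one-body or two-body operator, whose kernel $\mathsf k$ involves only momenta in a fixed ball. Let $D$ be the one-body density matrix, whose operator norm is $O(z)$. For a two-body kernel, let $\mathsf k^D$ run over the one-body kernels obtained by joining a creation leg to an annihilation leg with $D$. With Hilbert--Schmidt norms,
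\begin{equation}
{\rm Var}\,T\lesssim z\|\mathsf k\|^2\quad\text{(one body)},\qquad
{\rm Var}\,T\lesssim z^2\|\mathsf k\|^2+z\sum\|\mathsf k^D\|^2\quad\text{(two bodies)}. \label{var}
\end{equation}

To see this, smear each field with a fixed packet whose Fourier transform equals $1$ on the ball. This leaves $T$ unchanged. By (S), the truncated functions of the smeared fields are bounded and decay rapidly. Expand $\langle T^\dagger T\rangle-|\langle T\rangle|^2$ in truncated functions. Each term has at least one block joining $T^\dagger$ to $T$. A block inside one factor can therefore only be a single $D$, which turns $\mathsf k$ into some $\mathsf k^D$.

By the Schur test, a joining block is a bounded operator between its legs in $T$ and its legs in $T^\dagger$. Its norm is $O(z^p)$ if it contains $p$ annihilation operators. The only exception is the two-point function $1-D$, of norm $O(1)$, which joins an annihilation operator of $T^\dagger$ to a creation operator of $T$. So the power of $z$ is at least the number of annihilation legs left in $T$. It is also at least the number of creation legs left in $T^\dagger$, and hence at least the mean of these two numbers. This gives Eq.~(\ref{var}).

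\subsection{The kernel of $\mathcal W$}

Write $\alpha=(s,x)$ with $s\in[t,2t]$, and set $u_\alpha=\tau_{-x}\check u_s$ and $w_\alpha=\tau_{-x}\check w_s$. The operator $\mathcal W$ of Eq.~(\ref{calW}) has the form $c_\dn^\dagger c_\dn c_\up$, with the three-leg kernel
\[
K=\int d\alpha\;\lambda(\alpha)\;w_\alpha\otimes\bar w_\alpha\otimes\bar u_\alpha,\qquad\lambda(\alpha)=u_{s+v}(x)/t .
\]
By Eq.~(\ref{disp}), $\sup|\lambda|\lesssim t^{-5/2}$. Also $\int|\lambda|^2d\alpha=1/t$.

For a subset of the legs, let $\mathsf S$ be the operator that maps a function $\varphi(\alpha)$ to the integral of $\varphi$ times the tensor product of these legs. The overlaps $(u_\alpha,u_{\alpha'})$ and $(w_\alpha,w_{\alpha'})$ are $O[(1+|s-s'|)^{-3/2}]$. They are square integrable in $x-x'$, uniformly in $s-s'$. We obtain the following operator norms.
\begin{itemize}
\item For one leg, $\|\mathsf S\|^2\lesssim t$, because the Fourier transform of a packet is bounded.
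\item For two legs, $\|\mathsf S\|^2\lesssim t$, by the Schur test for $\mathsf S^\dagger\mathsf S$.
\item For three legs, the Schur test gives $\|\mathsf S\|^2\lesssim\int ds\,(1+|s|)^{-3/2}\lesssim1$.
\item For the two annihilation legs there is a better bound, $\|\mathsf S\|^2\lesssim1$. Indeed $\mathsf S^\dagger\mathsf S$ is the restriction to $[t,2t]$ of a convolution in space and time. Its symbol is bounded by a constant times $\int d^3p\,|\hat u(p)\hat w(P-p)|^2\delta(E-\eps_p-\eps_{P-p})$. This density of states is bounded in three dimensions, since $\eps_p$ is uniformly convex on the supports for small $b$.
\end{itemize}

Let $\|K\|_*$ be the largest norm of $K$ as an operator from one leg to the other two. Let $\|K\|_{\rm cr}$ be this norm for the creation leg. Let $K^D$ be obtained by joining the two $\dn$ legs with $D$. Writing $K$ in the form $\mathsf S\lambda$ or $\mathsf S\lambda\mathsf S'^{\,T}$ gives
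\begin{equation}
\|K\|\lesssim t^{-1/2},\qquad\|K\|_*\lesssim t^{-3/2},\qquad\|K\|_{\rm cr}\lesssim t^{-2},\qquad\|K^D\|\lesssim z . \label{Knorms}
\end{equation}

Now normal order $M=\mathcal W\mathcal W^\dagger+\mathcal W^\dagger\mathcal W$. The three-body terms cancel, because $\mathcal W$ is odd. There remain two kinds of terms.

The first is a one-body term, in which both annihilation legs of $K$ are contracted with $\bar K$. Its kernel has norm at most $\|K\|_{\rm cr}\|K\|\lesssim t^{-5/2}$, and its mean is $\lesssim z\|K\|^2$.

The others are two-body terms with a single contraction. Their kernels have norm at most $\|K\|_*\|K\|\lesssim t^{-2}$. An additional line $D$ either joins $K$ to $\bar K$ or stays within one of them. Hence $\|\mathsf k^D\|\lesssim z\|K\|^2+\|K^D\|\|K\|_*\lesssim z/t$. Their means are $\lesssim z^2\|K\|^2+\|K^D\|^2$, where the truncated four-point function is again bounded by the Schur test.

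With Eq.~(\ref{var}) we conclude that
\[
\langle M\rangle\lesssim\frac zt+z^2,\qquad\sqrt{{\rm Var}\,M/z}\lesssim t^{-5/2}+\sqrt z\,t^{-2}+\frac zt .
\]
For $zt\le1$ this is Eq.~(\ref{Mbound}).

\section{Two-body limit at fixed time}\label{twobody}

\subsection{Two atoms in vacuum}

Let $H_2$ be the Hamiltonian of an $\up\dn$ pair, and $H_0$ its kinetic part. The wave function of $(E-H_2)^{-1}\phi^\dagger(0)|0\rangle$ is $T_b({\bf k}+{\bf p},E)/(E-\eps_k-\eps_p)$, where
\[
\frac1{T_b({\bf P},E)}=\frac1{4\pi a}-\int_{\rm BZ}\frac{d^3q}{(2\pi)^3}\Big[\frac1{2\eps_q}+\frac1{E-\eps_{P/2+q}-\eps_{P/2-q}}\Big].
\]
The integrand is $O(q^{-4})$ uniformly in $b$, so $T_b\to t_2(E-P^2/4)$.

The function $T_b$ is bounded at a fixed large negative energy, uniformly in $b$ and ${\bf P}$. By Eq.~(\ref{stab}), its spectral measure is supported in $E\ge|P|^{1/2}-2\kappa^2$. Dominated convergence then applies to the norm of $\Phi_b=e^{-H_2/2}\phi^\dagger(0)|0\rangle$, and to its overlaps with packets at fixed time. The limit of $\|\Phi_b\|^2$ is the coefficient of $z^2$ in the contact given in Ref.~\cite{SL}. It is continuous in $a^{-1}$.

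For $a^{-1}\le0$, the zero-range problem has no bound state and its wave operators are unitary \cite{AGHH}. Therefore $e^{iH_0s}e^{-iH_2s}$, applied to the limit of $\Phi_b$, converges as $s\to\infty$ to the on-shell amplitude $\Phi$ of Eq.~(\ref{Phi}). In particular $\|\Phi_b\|\to\|\Phi\|$.

\subsection{The contact}

The contact is the derivative of the pressure with respect to $1/(4\pi a)$. The pressure is convex in this variable, because it is convex and increasing in $-g_0$, which is itself convex in $1/a$. So $C$ is at most any forward difference quotient.

By (S), this quotient is $z^2$ times the mean of $\|\Phi_b\|^2$ over the interval, plus $O(z^3)$. Hence $C\lesssim z^2$. Letting the interval shrink after $b,z\to0$ gives
\begin{equation}
\limsup\,C/z^2\le\|\Phi\|^2 . \label{Cupper}
\end{equation}

\subsection{Proof of Eq.~(\ref{short})}

Let $G$ be a finite sum of products of packets, and put $B^\dagger[G]=\int G(x,y)\psi^\dagger_\up(x)\psi_\dn^\dagger(y)$. For two such functions, consider
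\[
Z^{-1}\Tr\big[z^Ne^{-(1-\tau)H}B[G]e^{-\tau H}B^\dagger[G']\big]-(G,e^{-\tau H_2}G').
\]
By (S), this is $O(z)$ for $0\le\tau\le1$. It is analytic in the strip $0<{\rm Re}\,\tau<1$, and bounded there by the Lehmann representation. By Vitali's theorem it tends to zero, together with its derivative, at every fixed $\tau=\frac12+is$.

Choose $G'=u'\otimes w'$ such that the Fourier transform of the product $u'w'$ equals $1$ on the total momenta present in $G$. Then $\phi^\dagger(0)$ can be replaced by $\int u'w'\phi^\dagger$ in its correlation with $B[G]$. We have
\[
\int u'w'\phi^\dagger=\big[H,B^\dagger[G']\big]-B^\dagger[H_0G']+\int u'\,\phi^\dagger c_\dn^\dagger(w')\psi_\dn+\int w'\,\phi^\dagger c^\dagger_\up(u')\psi_\up .
\]
We insert this in $z^{-1}\Tr[\Omega B[G](s)\,\Omega\,\cdot\,]$. As in Sec.~\ref{any}, the last two terms contribute $O(\sqrt{nC}/z)=O(\sqrt z)$. The first two are given by the function above and its derivative. Therefore
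\begin{equation}
z^{-1}\Tr\big[\Omega\,B[G](s)\,\Omega\,\phi^\dagger(0)\big]=(G,e^{-iH_2s}\Phi_b)+o(1).
\end{equation}

Finally take $G=e^{-iH_0s}F$. Normal ordering gives $\|\Xi_F(s)\|^2=z^2[\|F\|^2+o(1)]$. Hence
\[
z^{-2}\|\Omega\phi^\dagger(0)-\Xi_F(s)\|^2=\frac C{z^2}+\|F\|^2-2\,{\rm Re}\,\big(F,e^{iH_0s}e^{-iH_2s}\Phi_b\big)+o(1).
\]
We let $b,z\to0$ and then $s\to\infty$. By Eq.~(\ref{Cupper}), the upper limit is at most $\|\Phi-F\|^2\le\epsilon^2$. This is Eq.~(\ref{short}).

\end{document}
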